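\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Nesting in the $O(n)$ loop model: a short proof]{A short proof of the nesting large deviations in the $O(n)$ loop model on random planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $O(n)$ loop model with bending energy on random triangulations, Borot, Bouttier and Duplantier determined, up to bounded factors, the large deviations of the number of loops separating a marked vertex from the boundary, at fixed volume and perimeter. We give a short proof of their theorem, for finite and large perimeters and in the dense and dilute phases. The volume is written as a sum of a random number of independent variables. The number of terms is governed by a random walk with hyperbolic secant steps, one step per separating loop, and the rate function comes from tilting this walk. The terms themselves are controlled by differentiating a fixed point equation with nonnegative coefficients. The proof needs neither the exact solution of the model, nor its phase diagram, nor any analytic continuation in the vertex weight.
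\end{abstract}

\maketitle

\section{Introduction}

Random planar maps weighted by a critical model of statistical physics are the discrete counterpart of two-dimensional quantum gravity coupled to matter. The $O(n)$ loop model is a central example. Its exponents vary continuously with $n\in(0,2)$, and they can be computed from matrix integrals \cite{Kos89,EK} or by cutting the maps along their loops \cite{BBGa,BBGb}. One of its simplest geometric observables is the \emph{depth} of a vertex, that is, the number of loops which separate it from the boundary.

Borot, Bouttier and Duplantier \cite{BBD} proved that in a critical map with $V$ vertices the depth is of order $\ln V$, and found its large deviations. The rate function agrees with that of the conformal loop ensemble measured in Liouville quantum gravity. Their proof starts from the solution of the model in terms of theta functions. It expands this solution near criticality, inverts the relation between the elliptic nome and the vertex weight, continues the result to a delta-domain, and ends with a saddle point analysis of a triple contour integral \cite[Sections 3--6, Appendices A--F and J]{BBD}.

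The purpose of this article is to prove the same theorem more simply, by separating the depth from the volume. With a weight $u$ per vertex, the generating series of pointed disks of perimeter $L$ and depth $P$ is a composition $\Phi_{L,P}(R(u),S(u))$ of series with nonnegative coefficients (Section~\ref{sec:comb}). The volume is therefore a sum of a random number $N$ of independent variables, whose laws depend neither on $L$ nor on $P$. Two tasks remain.
\begin{itemize}
\item \emph{The number of terms.} Crossing a loop amounts to solving a Dirichlet problem. In a suitable coordinate this is a convolution with $1/(2\pi\cosh\frac\theta2)$ (Section~\ref{sec:walk}). The distribution of $N$ is then estimated by the local central limit theorem (Section~\ref{sec:N}).
\item \emph{The size of the terms.} We differentiate twice the equation defining $R$ and $S$, and bound the result term by term for $|u|<1$. This gives local estimates for the sum without solving the equation (Section~\ref{sec:vol}).
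\end{itemize}
The two are combined in Section~\ref{sec:depth}.

\subsection*{Notations}
We write $A\lesssim B$ if $A\le CB$ for some constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The latter relation is denoted by a dotted $\asymp$ in \cite{BBD}. Constants may depend on the parameters of the model and on the compact ranges allowed for $p$ and $\ell$ below. The letter $\delta$ denotes a small positive constant which may change from line to line. We write $[z^j]$ for coefficient extraction and $\|\cdot\|$ for the maximum norm. Inequalities between vectors are componentwise.

\section{Definitions and main result}

\subsection{The loop model with bending energy}

A \emph{disk} of perimeter $L$ is a rooted planar map whose root face has degree $L$ and whose other faces are triangles, together with a set of \emph{loops}. These are disjoint simple cycles of the dual map which avoid the root face. A disk receives a weight $n$ per loop, $g$ per unvisited triangle, $h$ per visited triangle, and $\alpha$ per pair of consecutive turns of a loop in the same direction. Its \emph{volume} $V$ is its number of vertices. We let $F_L(u)$ be the generating series of disks of perimeter $L$ with an additional weight $u^V$, and set $F_0(u)=u$.

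A \emph{pointed} disk has a marked vertex, whose depth is denoted by $P$. Normalising the weights of pointed disks with given volume and perimeter defines the probability $\mathbb P[\,\cdot\,|\,V,L]$.

Throughout, $n\in(0,2)$, $h>0$, $g,\alpha\ge0$ and $(g,\alpha)\neq(0,0)$. When $g=\alpha=0$ there is no disk of odd perimeter, so that $\mathbb P[\,\cdot\,|\,V,L]$ is not defined for all $L$. We set
\[
b=\frac1\pi\arccos\frac n2\in\big(0,\tfrac12\big),\qquad \gamma=\frac1{h(1+\alpha)}.
\]

\subsection{Critical points and exponents}

The model is at a \emph{non generic critical point} if all $F_k(1)$ are finite and $\limsup_k F_k(1)^{1/k}=\gamma$. This is the condition $\gamma_+=\gamma_+^*$ of \cite[Section 6.1]{BBD}. We assume it from now on, and make no other assumption.

\begin{proposition}\label{prop:phases}
We have $F_k(1)\asymp\gamma^k(1+k)^{-a}$, with either $a=2-b$ or $a=2+b$.
\end{proposition}

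This is the familiar alternative between the \emph{dense} phase $a=2-b$ and the \emph{dilute} phase $a=2+b$ \cite{BBGb}. It follows here from Lemma~\ref{lem:a} and Proposition~\ref{prop:phi}. The volume exponent is
\[
c=\frac2{a-b}=\begin{cases}\frac1{1-b}&\text{in the dense phase,}\\ 1&\text{in the dilute phase.}\end{cases}
\]

\subsection{Main result}

\begin{theorem}[{\cite[Theorems 2.2 and 6.10]{BBD}}]\label{thm:main}
At a non generic critical point, as $V\to\infty$,
\begin{align}
\mathbb P\Big[P=\big\lfloor\tfrac{c\ln V}{\pi}\,p\big\rfloor\,\Big|\,V,\ L=\ell\Big]&\asymp(\ln V)^{-\frac12}\,V^{-\frac c\pi J(p)},\label{eq:finite}\\
\mathbb P\Big[P=\big\lfloor\tfrac{c\ln V}{2\pi}\,p\big\rfloor\,\Big|\,V,\ L=\lfloor \ell V^{\frac c2}\rfloor\Big]&\asymp(\ln V)^{-\frac12}\,V^{-\frac c{2\pi}J(p)},\label{eq:large}
\end{align}
uniformly for $p$ and $\ell$ in compact subsets of $(0,\infty)$, with $\ell$ an integer in \eqref{eq:finite}. Here
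\[
J(p)=p\ln\bigg(\frac2n\,\frac p{\sqrt{1+p^2}}\bigg)+\operatorname{arccot}p-\arccos\frac n2.
\]
\end{theorem}

\subsection{Relation with earlier works}

Simpler arguments are known when the volume is left to fluctuate and the perimeter tends to infinity. For the rigid model they are due to Budd \cite{BuddOn}, by peeling; see also \cite[Section 3.4]{Bou} and \cite[Appendix I]{BBD}. Korzhenkova \cite{Kor} extended Budd's approach to $\alpha=1$, with logarithmic precision, assuming the perimeter asymptotics. We know of no proof at fixed volume other than that of \cite{BBD}. That proof uses the phase diagram, whose justification is partly numerical \cite[Remark 5.4]{BBD}. Ours does not use it, and says nothing about where the critical points lie.

Several of our ideas have antecedents. The transfer matrix of Section~\ref{sec:transfer} is that of Kostov \cite{Kos92} and of \cite[Section 3]{BBD}. The doubly periodic coordinate of Section~\ref{sec:coord} goes back to Eynard and Kristjansen \cite{EK}, and Budd \cite{BuddW} used such a coordinate to diagonalise closely related operators. Up to a shift and a constant factor, the Laplace transform of our steps is the Biggins transform of the limiting perimeter cascade of Chen, Curien and Maillard \cite{CCM}, who derived $J$ from it heuristically. The discrete chain of nested perimeters is studied in \cite{ADH}. Positivity in the differentiated equations for $R$ and $S$ is used in \cite[Appendices I and J]{BBD} away from $u=1$; we make it quantitative near $u=1$. Proposition~\ref{prop:local}(ii) follows Gnedenko's proof of the local limit theorem, with a positivity argument in the spirit of Sharpe \cite{Sharpe}. Appendix~\ref{app} is the classical local analysis of the resolvent \cite{Kos89,BBGb}.

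What we add is the exact random walk formula of Proposition~\ref{prop:walk} and the passage to fixed volume through a sum of independent variables. No result of \cite{BBD} is used. Apart from textbook analysis and probability, we rely on the facts recalled in Sections~\ref{sec:gasket} and~\ref{sec:usual} and at the start of Appendix~\ref{app}.

\section{Combinatorial preliminaries}\label{sec:comb}

\subsection{Reminder on the gasket decomposition}\label{sec:gasket}

Let $\mathcal F_L$ count planar maps without loops whose root face has degree $L$, with a weight $u$ per vertex and $G_k$ per inner face of degree $k$. Cutting a disk along its outermost loops leaves such a map, called the \emph{gasket}. Each inner face of the gasket is either an unvisited triangle, or a hole filled by a ring of visited triangles surrounding another disk. It follows \cite[Sections 2.2, 3.1 and 3.2]{BBGb} that $F_L=\mathcal F_L$ for the face weights
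\begin{equation}\label{eq:G}
G_k(u)=g\,\mathbf 1_{k=3}+\sum_{l\ge0}A_{k,l}F_l(u).
\end{equation}
The weights $A_{k,l}$ of the rings with outer length $k$ and inner length $l$ are given by
\begin{equation}\label{eq:A}
\sum_{l\ge0}A_{k,l}\,x^l=n\,\varsigma(x)^{-k},\qquad\frac1{\varsigma(x)}=\alpha h+\frac{h^2x}{1-\alpha hx}.
\end{equation}
The map $\varsigma$ is a M\"obius involution, with fixed points $\gamma$ and $1/(h(\alpha-1))$.

Observe that $\gamma/\varsigma(\gamma x)$ is the generating function of a probability law with mean $1$ and an exponential moment. In particular $|\varsigma(x)|>\gamma$ for $|x|<\gamma$. If $\xi_k$ is a sum of $k$ independent variables with this law, the inequalities of Jensen and Chernoff give, for each $\lambda>0$,
\begin{equation}\label{eq:ring}
\sum_{l\ge0}A_{k,l}\,\gamma^l(1+l)^{-\lambda}=n\gamma^{-k}\,\mathbb E\big[(1+\xi_k)^{-\lambda}\big]\asymp\gamma^{-k}k^{-\lambda}.
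\end{equation}

\subsection{Reminder on maps without loops}\label{sec:usual}

Put $X=z+S+R/z$. The equations
\begin{equation}\label{eq:RS}
R=u+\sum_{k\ge1}G_k\,[z^{-1}]X^{k-1},\qquad S=\sum_{k\ge1}G_k\,[z^0]X^{k-1}
\end{equation}
define formal series $R,S$ in $u,G_1,G_2,\dots$ with nonnegative coefficients. Maps with a marked vertex, and maps with a second rooted face, are counted by
\begin{equation}\label{eq:usual}
\frac{\partial\mathcal F_L}{\partial u}=[z^0]X^L,\qquad k\,\frac{\partial\mathcal F_L}{\partial G_k}=\sum_{j\ge1}j\,[z^j]X^L\,[z^{-j}]X^k.
\end{equation}
These formulas are classical; see \cite[Chapter 3]{Eyn}, and \cite[Chapter 2]{Bou} or \cite[Appendix A]{AM} for bijective proofs. Substituting \eqref{eq:G} turns $R$ and $S$ into series in $u$ alone. We write $R_*=R(1)$ and $S_*=S(1)$.

\begin{lemma}\label{lem:cut}
We have $S_*+2\sqrt{R_*}=\gamma$. The coefficients of $u$ and $u^2$ in $R$ and in $S$ are positive.
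\end{lemma}

\begin{proof}
By \eqref{eq:usual}, $[z^0]X^k$ counts disks pointed in their gasket. Its exponential growth rate in $k$ is $S+2\sqrt R$. For $0<u<1$ we have $[z^0]X^k\le F_k'(u)\le F_k(1)/(1-u)$, while at $u=1$ we have $[z^0]X^k\ge F_k(1)$. This proves the first claim. The second follows, whether $g>0$ or $\alpha>0$, from the coefficientwise inequalities
\[
R\ge u+G_2R+2G_3RS,\qquad S\ge G_1+2G_3R,\qquad G_k\ge g\,\mathbf 1_{k=3}+n(\alpha h)^ku.\qedhere
\]
\end{proof}

\subsection{Separating loops}\label{sec:transfer}

A pointed disk of depth $P+1$ consists of a gasket with a distinguished hole, a ring in this hole, and a pointed disk of depth $P$ inside the ring. The other faces of the gasket are filled as before. Give no weight to the marked vertex. By \eqref{eq:usual}, pointed disks of perimeter $L$ and depth $P$ are then counted by $\Phi_{L,P}(R(u),S(u))$, where the series $\Phi_{L,P}(r,s)$ are defined, with $X=z+s+r/z$, by
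\begin{equation}\label{eq:Phi}
\Phi_{L,0}=[z^0]X^L,\qquad\Phi_{L,P+1}=\sum_{l\ge0}\cK_{L,l}\Phi_{l,P},\qquad\cK_{L,l}=\sum_{j,k\ge1}\frac jk\,[z^j]X^L\,[z^{-j}]X^k\,A_{k,l}.
\end{equation}
We also set $\Phi_L=\sum_P\Phi_{L,P}$, so that $F_L'(u)=\Phi_L(R(u),S(u))$.

Let $\Phi$ be either $\Phi_L$ or $\Phi_{L,P}$. Define a positive measure $\mu$ on pairs of integers, and two probability generating functions, by
\[
\mu(i,j)=R_*^iS_*^j\,[r^is^j]\Phi,\qquad\phi_1(u)=\frac{R(u)}{R_*},\qquad\phi_2(u)=\frac{S(u)}{S_*}.
\]
The total weight of the corresponding pointed disks of volume $V$ is
\begin{equation}\label{eq:Z}
Z=\sum_{i,j\ge0}\mu(i,j)\,[u^{V-1}]\,\phi_1^i\phi_2^j.
\end{equation}
We always write $N=i+j$. Every monomial $r^is^j$ in $\Phi$ has $2i+j\ge L$, by homogeneity of the polynomials in \eqref{eq:Phi}. Hence $\mu$ is carried by $\{N\ge L/2\}$.

\section{The transfer matrix as a random walk}\label{sec:walk}

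\subsection{A Dirichlet problem}

Fix $r,s>0$ with $s+2\sqrt r<\gamma$, and let $I=[s-2\sqrt r,s+2\sqrt r]$. Since $I\subset(-\gamma,\gamma)$, it is disjoint from $\varsigma(I)$. For $f$ real and continuous on $I$, let $Hf$ be its continuous extension to the Riemann sphere which is harmonic off $I$. Let $Tf$ be the restriction of $(Hf)\circ\varsigma$ to $I$.

\begin{lemma}\label{lem:dir}
With $f(x)=x^L$, we have
\[
\Phi_{L,P}(r,s)=(n/2)^P\big(HT^Pf(\infty)-HT^{P-1}f(\infty)\big),
\]
where the second term is absent for $P=0$.
\end{lemma}

\begin{proof}
Rescaling $z$, we may take $X(z)=s+\sqrt r\,(z+1/z)$ in \eqref{eq:Phi}. This function maps the unit disk conformally onto the complement of $I$. Let $f$ be any power series with nonnegative coefficients converging for $|x|<\gamma$, and put $f_j=[z^j]f(X(z))=f_{-j}$. Then
\[
Hf(X(\zeta))=f_0+2\operatorname{Re}\sum_{j\ge1}f_j\zeta^j\quad(|\zeta|<1),\qquad Hf(\infty)=f_0.
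\]
Let $\cK$ act linearly on such series by $\cK x^L=\sum_l\cK_{L,l}x^l$. For $|x|<\gamma$, write $\varsigma(x)=X(\zeta)$ with $|\zeta|<1$. As a function of $z$, the quantity $1-X(z)/X(\zeta)$ is proportional to $(1-\zeta z)(1-\zeta/z)$. Hence \eqref{eq:A} gives
\[
\cK f(x)=-n\sum_{j\ge1}jf_j\,[z^{-j}]\ln\Big(1-\frac{X(z)}{\varsigma(x)}\Big)=n\sum_{j\ge1}f_j\zeta^j.
\]
For $0<x<\gamma$ all terms are nonnegative and the result is finite. This justifies the rearrangements and shows that $\cK f$ is again a series of the same kind.

For $x\in I$ the number $\zeta$ is real, so that $\cK f=\frac n2(Tf-Hf(\infty))$ on $I$. The right-hand side vanishes when $f$ is constant. By induction, $\cK^Pf=(n/2)^P(T^Pf-HT^{P-1}f(\infty))$ on $I$ for $P\ge1$. Finally, \eqref{eq:Phi} says that $\Phi_{L,P}=H\cK^Pf(\infty)$ for $f(x)=x^L$.
\end{proof}

\subsection{A coordinate in which $T$ is a convolution}\label{sec:coord}

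The M\"obius involution
\[
m(y)=\frac{\gamma-y}{1+(1-\alpha)hy}
\]
sends $0$ and $\infty$ to the fixed points of $\varsigma$, so $m(-y)=\varsigma(m(y))$. Let $\gamma_-=S_*-2\sqrt{R_*}$, which lies in $(-\gamma,\gamma)$ by Lemma~\ref{lem:cut}, and let $\eta=m(\gamma_-)$. Then $m$ is a decreasing diffeomorphism from $[0,\eta]$ onto $[\gamma_-,\gamma]$. For small $\eps>0$ define
\[
y_\eps(\theta)=\sum_{j\in\mathbb Z}\frac\eta{\cosh(\theta+2j\ln\eps)},\qquad y_0(\theta)=\frac\eta{\cosh\theta},
\]
and put $x_\eps=m\circ y_\eps$ for $\eps\ge0$. These functions are even, and for real $\theta$,
\begin{equation}\label{eq:y}
0\le y_\eps(\theta)-y_0(\theta)\lesssim\min\big(1,\eps^2e^{|\theta|}\big).
\end{equation}
Applying this on the period $|\theta|\le|\ln\eps|$, we find $\max_\RR y_\eps=\eta+O(\eps^2)$ and $\min_\RR y_\eps\asymp\eps$. Define $(r_\eps,s_\eps)$ by $x_\eps(\RR)=[s_\eps-2\sqrt{r_\eps},s_\eps+2\sqrt{r_\eps}]$, and $(r_0,s_0)=(R_*,S_*)$. Then
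\begin{equation}\label{eq:rs}
R_*-r_\eps\asymp\eps,\qquad S_*-s_\eps\asymp\eps.
\end{equation}
We shall only evaluate $\Phi$ along this curve. Introduce the probability density
\begin{equation}\label{eq:rho}
\rho(\theta)=\frac1{2\pi\cosh(\theta/2)},\qquad\int_\RR e^{\lambda\theta}\rho(\theta)\,\dd\theta=\frac1{\cos\pi\lambda}\quad\big(|\operatorname{Re}\lambda|<\tfrac12\big).
\end{equation}
Let $\kappa_0$ be the Dirac mass at $0$, and $\kappa_P=(n/2)^P(\rho^{*P}-\rho^{*(P-1)})$ for $P\ge1$.

\begin{proposition}\label{prop:walk}
For small $\eps\ge0$ there are even probability densities $\nu_\eps$ such that
\begin{equation}\label{eq:nu}
\nu_\eps(\theta)\lesssim e^{-|\theta|/2},\qquad|\nu_\eps(\theta)-\nu_0(\theta)|\lesssim\eps\,e^{-|\theta|/2},
\end{equation}
and such that, for all $L,P\ge0$,
\begin{equation}\label{eq:walk}
\Phi_{L,P}(r_\eps,s_\eps)=\int_\RR x_\eps(\theta)^L\,(\nu_\eps*\kappa_P)(\theta)\,\dd\theta.
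\end{equation}
\end{proposition}

\begin{proof}
Let $\eps>0$ and $I=x_\eps(\RR)$. The function $y_\eps$ has periods $2\ln\eps$ and $2\pi\ii$, and two simple poles per cell. So $x_\eps$ takes each value exactly twice per cell, counting multiplicity. The values in $I$ are already taken twice on a real period. Therefore $x_\eps$ maps the strip $0<\operatorname{Im}\theta<2\pi$ into the complement of $I$.

It follows that $(Hf)\circ x_\eps$ is bounded and harmonic in the strip, with boundary values $f\circ x_\eps$ on both sides. Poisson's formula for the strip reads
\begin{equation}\label{eq:poisson}
Hf\big(x_\eps(\xi+\ii\chi)\big)=\frac1{2\pi}\int_\RR\frac{\sin\frac\chi2\,\cosh\frac{\theta-\xi}2}{\cosh^2\frac{\theta-\xi}2-\cos^2\frac\chi2}\,f(x_\eps(\theta))\,\dd\theta.
\end{equation}
Since $y_\eps(\xi+\ii\pi)=-y_\eps(\xi)$, we have $x_\eps(\xi+\ii\pi)=\varsigma(x_\eps(\xi))$. Taking $\chi=\pi$ thus gives
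\[
(Tf)\circ x_\eps=\rho*(f\circ x_\eps).
\]

Next, $y_0$ takes every value of the sphere except $0$, so $x_0$ has a pole $\theta_0$ in the open strip, of order at most two. Near $\theta_0$ we have $1/x_\eps=1/x_0+O(\eps^2)$. By Rouch\'e's theorem, $x_\eps$ has a pole $\theta_\eps=\theta_0+O(\eps)$. Let $\nu_\eps$ be the even part of the kernel in \eqref{eq:poisson} at $\xi+\ii\chi=\theta_\eps$. Then \eqref{eq:nu} holds, and $Hf(\infty)=\int\nu_\eps\cdot(f\circ x_\eps)$. Lemma~\ref{lem:dir} now gives \eqref{eq:walk} for $\eps>0$. The case $\eps=0$ follows by letting $\eps\to0$, using \eqref{eq:rs} and positivity of the coefficients on the left, and dominated convergence on the right.
\end{proof}

Summing over $P$, we get the same formula for $\Phi_L$, with $\kappa_P$ replaced by
\begin{equation}\label{eq:kappa}
\sum_{P\ge0}\kappa_P=\Big(1-\frac n2\Big)\sum_{P\ge0}\Big(\frac n2\Big)^P\rho^{*P}=\Big(1-\frac n2\Big)\bigg(\kappa_0+\frac{\cot\pi b}\pi\,\frac{\sinh((1-b)\theta)}{\sinh\theta}\bigg).
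\end{equation}
Indeed, the last term in the bracket has Fourier transform $\cos\pi b/(\cosh\pi\omega-\cos\pi b)$, and so does $\sum_{P\ge1}(n/2)^P\rho^{*P}$ by \eqref{eq:rho}.

\section{The number of terms}\label{sec:N}

\subsection{Tilting the walk}

Let $\tau\to\infty$ be a parameter, to be chosen of order $\ln V$. We treat the denominator and the numerator of the probabilities in Theorem~\ref{thm:main} together, as the two cases
\begin{equation}\label{eq:cases}
\begin{aligned}
&\text{(D)}&&\Phi=\Phi_L,&&\beta=b,&&M=1;\\
&\text{(N)}&&\Phi=\Phi_{L,P},&&\beta=\frac{\operatorname{arccot}p}\pi,&&M=\frac1{\sqrt P}\Big(\frac n{2\cos\pi\beta}\Big)^P,\qquad P=\frac{p\tau}\pi+O(1).
\end{aligned}
\end{equation}
In both cases $\beta$ stays in a compact subset of $(0,\frac12)$. An estimate $\asymp$ is uniform as soon as every sequence of parameters has a subsequence along which it holds. We may therefore assume that $p$ converges; in the limits below, $\beta$ stands for its limiting value.

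Let $\kappa$ be the measure \eqref{eq:kappa} in case (D), and $\kappa_P$ in case (N). With $w_\eps=\nu_\eps*\kappa$, which is even, we have $\Phi(r_\eps,s_\eps)=2\int_0^\infty x_\eps^Lw_\eps$.

\begin{lemma}\label{lem:w}
Uniformly in $\theta\in\RR$ and in small $\eps\ge0$,
\[
|w_\eps(\theta)|\lesssim Me^{-\beta|\theta|},\qquad|w_\eps(\theta)-w_0(\theta)|\lesssim\eps Me^{-\beta|\theta|}.
\]
Moreover, there is $B>0$ such that $M^{-1}e^{\beta(\tau+\theta)}w_0(\tau+\theta)\to B$ for each fixed $\theta$.
\end{lemma}

\begin{proof}
Multiplication by $e^{\beta\theta}$ distributes over convolution, and $e^{\beta\theta-|\theta|/2}$ is integrable. By \eqref{eq:nu} and evenness, it suffices to show that $M^{-1}e^{\beta\theta}\kappa(\theta)$ is bounded on $\RR$, and tends to a positive constant at bounded distance from $\tau$.

In case (D) this is clear from \eqref{eq:kappa}, apart from the Dirac mass. The latter only adds a multiple of $\nu_\eps$ to $w_\eps$, which is harmless because $b<\frac12$.

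In case (N), $\tilde\rho(\theta)=\cos(\pi\beta)e^{\beta\theta}\rho(\theta)$ is a probability density with mean $\pi\tan\pi\beta=\pi/p$, and
\[
M^{-1}e^{\beta\theta}\kappa_P(\theta)=\sqrt P\,\big(\tilde\rho^{*P}(\theta)-\cos(\pi\beta)\,\tilde\rho^{*(P-1)}(\theta)\big).
\]
Both convolution powers have mean $\tau+O(1)$, and $\cos\pi\beta<1$. The claim follows from the local central limit theorem for densities \cite[Section XV.5]{Feller}. This theorem is uniform in $\beta$ here, since the characteristic function $\cos\pi\beta/\cos\pi(\beta+\ii\omega)$ is smooth in $(\beta,\omega)$ and has modulus at most $1/\cosh\pi\omega$.
\end{proof}

\subsection{Estimates on $\mu$}

Given a positive measure $\mu$ and a nonnegative variable $N$, put $D(t)=\int\min(1,N/t)\,\dd\mu$. Splitting the range of $N$ in three gives, for $K\ge1$,
\begin{equation}\label{eq:taub}
D(t)\le\mu(t/K\le N\le Kt)+K^{-1}D(t/K)+D(Kt).
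\end{equation}

\begin{proposition}\label{prop:N}
In both cases of \eqref{eq:cases}, there is a constant $K$ such that the following holds for large $\tau$.
\begin{enumerate}
\item[(i)] If $L\ge1$ is fixed and $t=e^{\tau/2}$, then
\[
D(t)\lesssim Me^{-\beta\tau}\lesssim\mu(t/K\le N\le Kt).
\]
\item[(ii)] If $L=e^\tau$, then the total mass $\Phi(R_*,S_*)$ of $\mu$ satisfies
\[
\Phi(R_*,S_*)\lesssim\gamma^LMe^{-\beta\tau}\lesssim\mu(L/2\le N\le KL).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:rs} and Lemma~\ref{lem:w},
\begin{equation}\label{eq:diff}
D(1/\eps)\asymp\Phi(R_*,S_*)-\Phi(r_\eps,s_\eps)=2\int_0^\infty(x_0^L-x_\eps^L)\,w_0+O(\eps M).
\end{equation}
By \eqref{eq:y} we have $|x_0^L-x_\eps^L|\lesssim\min(1,\eps^2e^\theta)$ for $\theta\ge0$. As $2\beta<1$, this gives $D(1/\eps)\lesssim M\eps^{2\beta}$ for all small $\eps$.

Now take $\eps=1/t$, so that $\tau$ is the period of $x_\eps$. For fixed $\theta$ we have $x_\eps(\tau+\theta)\to x_0(\theta)$ and $x_0(\tau+\theta)\to\gamma$. Shift the variable by $\tau$ in \eqref{eq:diff} and divide by $Me^{-\beta\tau}$. The integrand is then dominated by a multiple of $\min(1,e^\theta)e^{-\beta\theta}$, and the right-hand side tends to
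\[
2B\int_\RR\big(\gamma^L-x_0(\theta)^L\big)e^{-\beta\theta}\,\dd\theta.
\]
This is positive because $|x_0|<\gamma$. Hence $D(t)\gtrsim Me^{-\beta\tau}$. The last two terms of \eqref{eq:taub} are $\lesssim(K^{2\beta-1}+K^{-2\beta})Me^{-\beta\tau}$, and we conclude by taking $K$ large.

(ii) We have $|m(y)|\le\gamma e^{-\delta y}$ on the range of $y_\eps$, and $y_\eps\ge y_0$. So $|x_\eps(\theta)/\gamma|^L\le\exp(-\delta e^{\tau-\theta})$ for $\theta\ge0$. With Lemma~\ref{lem:w} and $\eps=0$, this gives the upper bound.

Now take $\eps=1/L$. For fixed $\theta$ we have $Ly_\eps(\tau+\theta)\to4\eta\cosh\theta$. The same domination gives
\[
\frac{\Phi(r_\eps,s_\eps)}{\gamma^LMe^{-\beta\tau}}\longrightarrow2B\int_\RR e^{-C\cosh\theta-\beta\theta}\,\dd\theta>0,\qquad C=\frac{4\eta|m'(0)|}\gamma.
\]
On the other hand, \eqref{eq:rs} implies $\Phi(r_\eps,s_\eps)\le\mu(N\le KL)+e^{-\delta K}\Phi(R_*,S_*)$. We conclude by taking $K$ large, since $N\ge L/2$ on the support of $\mu$.
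\end{proof}

\section{The volume}\label{sec:vol}

\subsection{Bounds in the unit disk}

By Lemma~\ref{lem:a}, $F_k(1)\asymp\gamma^k(1+k)^{-a}$ for some $a$ in $\{2\pm b,4\pm b,\dots\}$. Set $\sigma=1/(a-b)\in(0,1)$ and $\phi=(\phi_1,\phi_2)$.

\begin{proposition}\label{prop:phi}
We have $a=2\pm b$, so that $\sigma=c/2$. For real $u\in[0,1)$ and $i=1,2$, we have $1-\phi_i(u)\asymp(1-u)^\sigma$. For complex $|u|<1$,
\[
1-\|\phi(u)\|\gtrsim|1-u|^\sigma,\qquad\|\phi'(u)\|\lesssim|1-u|^{\sigma-1},\qquad\|\phi''(u)\|\lesssim|1-u|^{\sigma-2}.
\]
\end{proposition}

\begin{proof}
Write \eqref{eq:RS} as $\phi(u)=\Theta(u,\phi(u))$, where, for $x=(x_1,x_2)$ and $X=z+S_*x_2+R_*x_1/z$,
\[
\Theta(u,x)=\Big(\frac u{R_*},0\Big)+\sum_{k\ge1}G_k(u)\Pi_k(x),\qquad\Pi_k(x)=\bigg(\frac{[z^{-1}]X^{k-1}}{R_*},\frac{[z^0]X^{k-1}}{S_*}\bigg).
\]
The components of $\Pi_k$ are polynomials with nonnegative coefficients, whose monomials have degrees between $(k-1)/2$ and $k-1$. At $\one=(1,1)$ both are $\asymp\gamma^kk^{-1/2}$ for $k\ge2$, by Lemma~\ref{lem:cut} and the local limit theorem for the lazy simple random walk. Both components of $\Pi_3$ involve both variables. By \eqref{eq:G} and \eqref{eq:ring}, $G_k(1)\asymp\gamma^{-k}k^{-a}$. Put
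\[
d=d(u)=\min\big(\tfrac12,1-\|\phi(u)\|\big).
\]

\smallskip\noindent\emph{Step 1: a lower bound on $d$ for real $u$.}
Subtracting the equations at $1$ and at $u$, and keeping only the term $k=3$, we get $\one-\phi(u)\ge G_3(1)\big(\Pi_3(\one)-\Pi_3(\phi(u))\big)$. Hence $1-\phi_1(u)\asymp1-\phi_2(u)\asymp d$. Let $u$ be close to $1$ and $k=\lceil1/d\rceil$. By Proposition~\ref{prop:N}(ii), in case (D) with $L=k$,
\[
F_k'(u)=\sum_{i,j}\mu(i,j)\,\phi_1(u)^i\phi_2(u)^j\gtrsim\mu(N\le Kk)\gtrsim\gamma^kk^{-b}.
\]
Since $(1-u)F_k'(u)\le F_k(1)\lesssim\gamma^kk^{-a}$, we obtain
\begin{equation}\label{eq:dreal}
d(u)\gtrsim(1-u)^\sigma\qquad(0\le u<1).
\end{equation}

\smallskip\noindent\emph{Step 2: the linearised equation.}
For real $u$ we have $\phi'=\partial_u\Theta+\partial_x\Theta\,\phi'\ge\partial_x\Theta\,\phi'$. Any limit point $v$ of $\phi'/\|\phi'\|$ as $u\uparrow1$ therefore satisfies $\partial_x\Theta(1,\one)\,v\le v$. This matrix has positive entries, so both components of $v$ are positive.

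Now let $u$ be complex, with $|u|<1$. Taking absolute values entry by entry,
\[
|\partial_x\Theta(u,\phi(u))|\,v\le v-\sum_{k\ge4}G_k(1)\big(1-(1-d)^{\frac{k-3}2}\big)\,\partial\Pi_k(\one)\,v.
\]
Both components of $\partial\Pi_k(\one)v$ are $\asymp\gamma^kk^{1/2}$. Those of the sum are thus
\[
\gtrsim\sum_{k\ge4}k^{\frac12-a}\min(1,kd)\gtrsim d+d^{a-\frac32}.
\]
Summing the Neumann series in the maximum norm weighted by $v$, we get
\begin{equation}\label{eq:inv}
\big\|(\mathrm{Id}-\partial_x\Theta)^{-1}\big\|\lesssim\min\big(d^{-1},d^{\frac32-a}\big).
\end{equation}
Here and below, the derivatives of $\Theta$ are evaluated at $(u,\phi(u))$.

\smallskip\noindent\emph{Step 3: the derivatives of $\phi$.}
We have $F_k'=\sum\mu(i,j)\phi_1^i\phi_2^j$, where $\mu$ has mass $\lesssim\gamma^k(1+k)^{-b}$ by Proposition~\ref{prop:N}(ii). Differentiating a term produces a factor at most $N(1-d)^{N-1}\|\phi'\|\lesssim\|\phi'\|/d$. With \eqref{eq:G} and \eqref{eq:ring}, this gives
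\[
|G_k'(u)|\lesssim\gamma^{-k}k^{-b},\qquad|G_k''(u)|\lesssim\gamma^{-k}k^{-b}\|\phi'\|/d.
\]
Also $\|\partial^j\Pi_k(\phi(u))\|\lesssim\gamma^kk^{j-\frac12}e^{-kd/2}$ for $j=0,1,2$. Since $\sum_kk^{\lambda-1}e^{-kd/2}\lesssim d^{-\lambda}$ for each $\lambda>0$,
\begin{equation}\label{eq:du}
\|\partial_u\Theta\|\lesssim d^{b-\frac12},\qquad\|\partial_u\partial_x\Theta\|\lesssim d^{b-\frac32},\qquad\|\partial_u^2\Theta\|\lesssim d^{b-\frac32}\|\phi'\|.
\end{equation}

We have $\phi'=(\mathrm{Id}-\partial_x\Theta)^{-1}\partial_u\Theta$. The first bound in \eqref{eq:inv} gives $\|\phi'\|\lesssim d^{b-3/2}$. So $d^{5/2-b}$ is Lipschitz on $[0,1]$, and $d^{5/2-b}\lesssim1-u$ there. Comparison with \eqref{eq:dreal} forces $a\le\frac52$. Therefore $a=2\pm b<\frac52$, and the same summation gives $\|\partial_x^2\Theta\|\lesssim d^{a-5/2}$. Differentiating once more,
\[
\phi''=(\mathrm{Id}-\partial_x\Theta)^{-1}\big(\partial_u^2\Theta+2\,\partial_u\partial_x\Theta\,\phi'+\partial_x^2\Theta(\phi',\phi')\big).
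\]
The second bound in \eqref{eq:inv}, together with \eqref{eq:du}, now yields
\begin{equation}\label{eq:der}
\|\phi'\|\lesssim d^{1-\frac1\sigma},\qquad\|\phi''\|\lesssim d^{-\frac1\sigma}\|\phi'\|+d^{-1}\|\phi'\|^2\lesssim d^{1-\frac2\sigma}.
\end{equation}
For real $u$, \eqref{eq:dreal} and \eqref{eq:der} give $\phi_i'(u)\lesssim(1-u)^{\sigma-1}$. Hence $1-\phi_i(u)\asymp(1-u)^\sigma$.

\smallskip\noindent\emph{Step 4: a lower bound on $d$ for complex $u$.}
By \eqref{eq:der}, it remains to prove that $1-|\phi_i(u)|\gtrsim|1-u|^\sigma$. Write $\phi_i(u)=\sum_kq_ku^k$ and $u=\varrho e^{\ii\omega}$ with $|\omega|\le\pi$. Away from $u=1$ the bound holds by compactness, since $q_1,q_2>0$ by Lemma~\ref{lem:cut}. If $|\omega|\le1-\varrho$, it follows from $|\phi_i(u)|\le\phi_i(\varrho)$.

Suppose finally that $1-\varrho<|\omega|$ and that $|\omega|$ is small. For large $t$,
\[
\sum_kq_k\min(1,k/t)\asymp1-\phi_i(1-1/t)\asymp t^{-\sigma}.
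\]
By \eqref{eq:taub}, for a large constant $K$, the indices $k$ with $K^{-2}\le k|\omega|\le1$ carry a mass $\gtrsim|\omega|^\sigma$. For these indices, $\varrho^{k+1}$ and $1-\cos((k-1)\omega)$ are bounded below. Keeping only these $k$, and $j=1$, in
\[
1-|\phi_i(u)|^2\ge\phi_i(\varrho)^2-|\phi_i(u)|^2=\sum_{j,k}q_jq_k\,\varrho^{j+k}\big(1-\cos((k-j)\omega)\big),
\]
we get the required bound.
\end{proof}

\subsection{Local estimates}

\begin{proposition}\label{prop:local}
Let $\Psi=\phi_1^i\phi_2^j$ and $N=i+j\ge1$.
\begin{enumerate}
\item[(i)] For $V\ge2$, we have $[u^V]\Psi\lesssim V^{-1}\min(1,NV^{-\sigma})$.
\item[(ii)] If $V\to\infty$ and $N\asymp V^\sigma$, then $[u^V]\Psi\gtrsim V^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Proposition~\ref{prop:phi} gives
\begin{equation}\label{eq:char}
|\Psi(e^{\ii\omega})|\le e^{-\delta N|\omega|^\sigma}\qquad(|\omega|\le\pi).
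\end{equation}
Integrating, we get $[u^V]\Psi\lesssim N^{-1/\sigma}$, which suffices when $N\ge V^\sigma$. The same proposition gives
\[
|\Psi''(u)|\lesssim\big(N|1-u|^{\sigma-2}+N^2|1-u|^{2\sigma-2}\big)e^{-\delta N|1-u|^\sigma}\lesssim N|1-u|^{\sigma-2}.
\]
Cauchy's formula for $\Psi''$ on the circle $|u|=1-1/V$ then yields $V^2\,[u^V]\Psi\lesssim NV^{1-\sigma}$.

(ii) Let $\Sigma$ have generating function $\Psi$. It is a sum of $N$ independent variables. By Proposition~\ref{prop:phi}, $-\ln\mathbb E[e^{-\lambda\Sigma/V}]\asymp\lambda^\sigma$ for $0<\lambda\le V$. So the laws of $\Sigma/V$ are tight, and we may assume that they converge to a law $Q$ on $[0,\infty)$. By \eqref{eq:char} and dominated convergence,
\[
V\,[u^V]\Psi=\frac1{2\pi}\int_{-\pi V}^{\pi V}\Psi(e^{\ii\omega/V})\,e^{-\ii\omega}\,\dd\omega
\]
tends to the value at $1$ of the continuous density of $Q$. We must show that this value is positive.

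The law $Q$ is infinitely divisible, being a limit of sums of uniformly small independent terms. Its Laplace exponent is $\asymp\lambda^\sigma$, so it has zero drift and an infinite L\'evy measure. The same holds for its convolution square root. Any such law on $[0,\infty)$ has support equal to $[0,\infty)$ \cite[Theorem 24.10]{Sato}. By \eqref{eq:char}, the square root also has a continuous density $q$. Thus $q$ is positive on a dense open subset of $(0,\infty)$, and $\int_0^1q(y)q(1-y)\,\dd y>0$.
\end{proof}

\section{Depth of a vertex}\label{sec:depth}

Each probability in Theorem~\ref{thm:main} is the ratio of the weights \eqref{eq:Z} in cases (N) and (D) of \eqref{eq:cases}. In case (N) we have $\cos\pi\beta=p/\sqrt{1+p^2}$. The ratio of the quantities $Me^{-\beta\tau}$ in the two cases is therefore
\begin{equation}\label{eq:ratio}
\frac1{\sqrt P}\bigg(\frac n2\,\frac{\sqrt{1+p^2}}p\bigg)^Pe^{-\frac\tau\pi(\operatorname{arccot}p-\arccos\frac n2)}\asymp\tau^{-\frac12}\,e^{-\frac\tau\pi J(p)}.
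\end{equation}

\subsection{Proof of Theorem~\ref{thm:main} for finite perimeters}

Take $\tau=c\ln V$, so that $t=e^{\tau/2}=V^\sigma$ and $P=p\tau/\pi+O(1)$. Inserting Proposition~\ref{prop:local} into \eqref{eq:Z}, we get
\[
V^{-1}\mu(t/K\le N\le Kt)\lesssim Z\lesssim V^{-1}D(t).
\]
By Proposition~\ref{prop:N}(i), $Z\asymp V^{-1}Me^{-\beta\tau}$ in both cases, and \eqref{eq:ratio} gives \eqref{eq:finite}.\qed

\smallskip
In case (D) this estimate reads $Z\asymp V^{-1-bc}$. The string susceptibility exponent is thus $-bc$, which is the relation used to define $c$ in \cite{BBD}.

\subsection{Proof of Theorem~\ref{thm:main} for large perimeters}

Take $\tau=\ln L=\frac c2\ln V+O(1)$, so that $L\asymp V^\sigma$ and again $P=p\tau/\pi+O(1)$. Proposition~\ref{prop:local} now gives
\[
V^{-1}\mu(L/2\le N\le KL)\lesssim Z\lesssim V^{-1}\Phi(R_*,S_*).
\]
By Proposition~\ref{prop:N}(ii), $Z\asymp V^{-1}\gamma^LMe^{-\beta\tau}$ in both cases, and \eqref{eq:ratio} gives \eqref{eq:large}.\qed

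\appendix
\section{The perimeter exponent}\label{app}

Here $u=1$. Let $W(x)=\sum_{k\ge0}F_k(1)x^{-k-1}$. As $R_*$ and $S_*$ are finite, the one-cut lemma \cite[Section 6]{BBGb} applies to the face weights $G_k(1)$. It states that $W$ is holomorphic off $[S_*-2\sqrt{R_*},S_*+2\sqrt{R_*}]=[\gamma_-,\gamma]$, is bounded near $\gamma$, and has continuous boundary values on both sides of the open cut. These boundary values satisfy \cite[Section 3.1]{BBGb}
\begin{equation}\label{eq:func}
W(x+\ii0)+W(x-\ii0)-n\varsigma'(x)W(\varsigma(x))=x-gx^2-\frac{n\varsigma''(x)}{2\varsigma'(x)}.
\end{equation}
We only use this relation near $x=\gamma$.

\begin{lemma}\label{lem:a}
We have $F_k(1)\asymp\gamma^k(1+k)^{-a}$ for some $a\in\{2\pm b,4\pm b,\dots\}$.
\end{lemma}

\begin{proof}
Let $m$ be as in Section~\ref{sec:coord} and $U(y)=m'(y)W(m(y))$. For small $y>0$, \eqref{eq:func} becomes
\[
U(y+\ii0)+U(y-\ii0)+nU(-y)=E(y),
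\]
with $E$ holomorphic at $0$. Subtracting $(2E(y)-nE(-y))/(4-n^2)$ from $U$, we may assume that $E=0$.

Put $\Omega(\theta)=U(e^\theta)$ for $0\le\operatorname{Im}\theta\le2\pi$ and $\operatorname{Re}\theta$ large and negative. This function is bounded, and $\Omega(\theta+2\ii\pi)+n\Omega(\theta+\ii\pi)+\Omega(\theta)=0$ for real $\theta$. The roots of $\lambda^2+n\lambda+1$ are $\lambda_\pm=e^{\ii\pi(1\pm b)}$. Hence each of the functions
\[
e^{-(1\pm b)\theta}\big(\Omega(\theta+\ii\pi)-\lambda_\mp\Omega(\theta)\big)
\]
takes the same values on the two sides of the strip $0\le\operatorname{Im}\theta\le\pi$. By Morera's theorem, it is a holomorphic function of $y^2=e^{2\theta}$ in a punctured disk. It is $O(|y|^{-1-b})$, so the singularity at $y^2=0$ is removable. Solving for $\Omega$, we find
\[
U(y)=y^{1-b}U_-(y^2)+y^{1+b}U_+(y^2),\qquad0<\arg y<2\pi,
\]
with $U_\pm$ holomorphic at $0$.

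By Pringsheim's theorem $W$ is singular at $\gamma$, so $U_-$ and $U_+$ do not both vanish identically. The leading singular term of $W$ is then a nonzero multiple of $(x-\gamma)^{a-1}$, with $a$ as in the statement. Since $|\gamma_-|<\gamma$, the transfer theorem \cite[Section VI.3]{FS}, applied in the variable $1/x$, gives $F_k(1)\sim C\gamma^kk^{-a}$ with $C>0$. Finally, every $F_k(1)$ is positive, because $F_k'(u)\ge[z^0]X^k\ge S(u)^k>0$ for $0<u<1$.
\end{proof}

\end{document}
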